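\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}

\title{Surfaces with canonical map of degree 4 and geometric genus up to 9}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a surface whose canonical map is a Galois covering of degree $4$ of a canonical surface has $4\le p_g\le 9$, and that all six values occur. The upper bound holds whenever the monodromy group of the canonical map is not the full symmetric group.
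\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a minimal surface $S$ of general type whose canonical map $\phi$ has degree $d$ onto a surface $\Sigma\subset\PP^{p_g-1}$. Beauville proved the following dichotomy.

\begin{theorem}[{\cite{Be}; see also \cite[\S2]{MP}}]\label{Beauville}
One of the following holds:
\begin{enumerate}
\item[$(A)$] $p_g(\Sigma)=0$;
\item[$(B)$] $p_g(\Sigma)=p_g(S)$ and $\Sigma$ is a canonical surface, that is, a smooth model of $\Sigma$ has birational canonical map.
\end{enumerate}
In case $(B)$ one has $p_g\ge4$, $\deg\Sigma\ge 3p_g-7$ and $d\le 9$.
\end{theorem}

In case $(B)$ the Bogomolov--Miyaoka--Yau inequality gives $d(3p_g-7)\le 9(p_g+1-q)$. Hence $p_g\le12$ for $d=4$, and $p_g\le 7$ for $d\ge5$. Mendes Lopes and Pardini \cite{MP} asked what happens within these limits.

\begin{question}
Which pairs $(d,p_g)$ with $d\ge4$ are realized in case $(B)$?
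\end{question}

The pair $(5,4)$ was found by Tan \cite{Ta} and by Pardini \cite{Pa}. Rito \cite{Ri} realized $(4,5)$ and $(4,7)$ by $(\Z/2)^2$-coverings of nodal complete intersections, with the help of a computer. These are the only pairs that we have found in the literature. In the other direction, Borisov, Rito and Roulleau \cite{BRR} have recently excluded $d=9$.

We prove two results on the case $d=4$. By the \emph{monodromy group} of $\phi$ we mean the Galois group of the Galois closure of $\C(S)/\C(\Sigma)$.

\begin{theorem}\label{existence}
For each $p\in\{4,5,6,7,8,9\}$ there is a surface in case $(B)$ with $d=4$ and $p_g=p$. Its canonical map is Galois, with group $(\Z/2)^2$.
\end{theorem}

\begin{theorem}\label{bound}
Let $S$ be in case $(B)$ with $d=4$. If the monodromy group of $\phi$ is not the symmetric group $\mathfrak S_4$, then $p_g+2q\le 9$.
\end{theorem}

\begin{corollary}
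A surface in case $(B)$ with Galois canonical map of degree $4$ and geometric genus $p$ exists if and only if $4\le p\le 9$. Among all surfaces in case $(B)$ with Galois canonical map of degree $d>3$, the largest geometric genus is $9$.
\end{corollary}

The main examples are those with $p_g=8$ and $p_g=9$, which lie beyond the largest value $7$ previously reached for $d>3$. We have not been able to remove the hypothesis on the monodromy in Theorem~\ref{bound}. So, for $d=4$, the Question remains open exactly for $p_g=10,11,12$; an example would have to be regular, with monodromy group $\mathfrak S_4$.

The examples are built as follows. We take a surface $Z$ fibred over $\PP^1$ in plane quartics, and a $(\Z/2)^2$-covering which is \'etale on the generic fibre. The new $2$-forms on the covering come from three Prym varieties. These are Jacobians of genus $2$ curves, which define three double planes, and we arrange that the double planes have $p_g=0$. The use of pencils of quartics and their Prym varieties goes back to Beauville's canonical double coverings, obtained from plane sections of a Kummer surface; see \cite{CPT} and \cite[\S3.1]{MP}. There the Prym variety is constant, while here it is allowed to vary, and it is computed with a theorem of Bruin \cite{Br}. Theorem~\ref{bound} rests on the signature formula for an involution, which has been applied to surfaces of general type in a similar way in \cite{DMP} and \cite{CLZ}. All computations are done by hand.

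\subsection*{Notation}
We work over $\C$, and we put $\Bbbk=\C(t)$. The invariants $p_g$, $q$ and $\chi=p_g+1-q$ of a singular surface are those of a smooth projective model. The degree of an element of $\Bbbk$ is its degree as a map $\PP^1\to\PP^1$. The Jacobian of a curve $C$ is denoted by $J(C)$. The letters $i,j,k$ stand for a permutation of $1,2,3$, and a sum $\sum_i$ has three terms. A quadratic form is identified with its symmetric matrix, and $\ii=\sqrt{-1}$.

\section{Fibred surfaces and double coverings}

Let $C$ be a smooth, projective, geometrically connected curve over $\Bbbk$. Its \emph{surface} is any smooth projective complex surface $X$ with function field $\Bbbk(C)$. Put
\[
V(C)=\{\varphi\in H^0(C,\omega_C)\ :\ \varphi\wedge dt\ \text{is holomorphic on }X\}.
\]
This complex vector space is identified with $H^0(X,K_X)$. The three lemmas below are standard, and we include their short proofs.

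\begin{lemma}\label{isogeny}
If $J(C)$ is isogenous over $\Bbbk$ to $J(C_1)\times\dots\times J(C_r)$, then there is a $\Bbbk$-linear isomorphism $H^0(\omega_C)\cong\bigoplus_a H^0(\omega_{C_a})$ which maps $V(C)$ onto $\bigoplus_a V(C_a)$.
\end{lemma}

\begin{proof}
A homomorphism $J(C)\to J(C')$ over $\Bbbk$ has a positive multiple induced by a divisor on $C\times_\Bbbk C'$. A component of this divisor which dominates both factors defines a complex surface, with generically finite maps to the surfaces of $C$ and $C'$ that commute with $t$. Pullback and trace preserve holomorphic $2$-forms. So the induced $\Bbbk$-linear map $H^0(\omega_{C'})\to H^0(\omega_C)$ sends $V(C')$ into $V(C)$. Apply this to the components of the given isogeny, and to those of an isogeny in the opposite direction whose composition with it is multiplication by an integer.
\end{proof}

\begin{lemma}\label{legendre}
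Let $\xi\in\Bbbk\setminus\{0,\pm1\}$ have degree $e$, and let $N\in\Bbbk^*$ have odd order at exactly $\nu>0$ points of $\PP^1$. Put $n=e+\nu/2$, and let $E$ be the curve
\[
v^2=N\,u(u+1)(u+\xi^2).
\]
Then $V(E)$ has a basis of the form $t^a\varphi$, $0\le a\le n-2$.
\end{lemma}

\begin{proof}
Write $\xi=A/B$ with $A,B$ coprime binary forms of degree $e$. Up to squares, $N$ is given by a squarefree binary form $N_0$ of degree $\nu$. Then $E$ has the Weierstrass model
\[
v^2=u(u+N_0A^2)(u+N_0B^2).
\]
The forms $N_0A^2$ and $N_0B^2$ have degree $2n$ and no common multiple root, so this model is minimal. Hence it has only rational double points, and its canonical bundle is the pullback of $\mathcal O_{\PP^1}(n-2)$; see \cite{Mi}.
\end{proof}

\begin{lemma}\label{newton}
Let $h\in\C[\alpha,t]$ be squarefree and nonconstant. If the interior of the Newton polygon of $h$ contains no point of $(2\Z)^2$, then the double plane $y^2=h$ has $p_g=0$. This is the case, in particular, if $\deg_th\le2$.
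\end{lemma}

\begin{proof}
A holomorphic $2$-form on a smooth model is anti-invariant under $y\mapsto-y$. So it can be written as
\[
\frac{f}{y}\,\frac{d\alpha}{\alpha}\wedge\frac{dt}{t},\qquad f\in\C(\alpha,t).
\]
As $h$ is squarefree, regularity over $(\C^*)^2$ forces $f$ to be a Laurent polynomial. Let $w$ be the monomial valuation with any pair of coprime integer weights. The form $\frac{d\alpha}{\alpha}\wedge\frac{dt}{t}$ has a simple pole along the corresponding toric divisor, hence also along every divisor above it. Therefore $w(f)>w(h)/2$. Since this holds for all $w$, twice any exponent of $f$ is interior to the Newton polygon of $h$. Thus $f=0$.
\end{proof}

For the Prym varieties we use the following result.

\begin{proposition}[{\cite[Theorem 5.1, case 4]{Br}}]\label{bruin}
Let $C:Q_1Q_3=Q_2^2$ be a smooth plane quartic over a field of characteristic $0$, with $Q_1,Q_2,Q_3$ quadratic forms. Let $D\to C$ be the \'etale double covering given by $Q_1=r^2$, $Q_2=rs$, $Q_3=s^2$. Then, over the same field, the Prym variety of $D\to C$ is the Jacobian of the genus $2$ curve
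\[
y^2=-\det(Q_1+2\alpha Q_2+\alpha^2Q_3).
\]
\end{proposition}

\section{Construction}

Choose $\xi_1,\xi_2,\xi_3\in\Bbbk$ and put
\[
\pi=\xi_1\xi_2\xi_3,\qquad \gamma=1+\pi,\qquad f_i=1-\xi_i^2,\qquad g_i=\xi_i+\xi_j\xi_k,\qquad G=\gamma g_1g_2g_3 .
\]
We assume that $\pi Gf_1f_2f_3\ne0$. In the variables $x_1,x_2,x_3$, consider the forms
\begin{gather*}
\ell_0=\sum_i(1+\xi_i)x_i,\qquad \ell_i=(1+\xi_i)x_i+(1-\xi_j)x_j+(1-\xi_k)x_k,\\
Q=\sum_i f_ix_i^2+2\gamma(x_1x_2+x_1x_3+x_2x_3).
\end{gather*}
Let $C\subset\PP^2_\Bbbk$ be the quartic
\begin{equation}\label{quartic}
\gamma\,\ell_0\ell_1\ell_2\ell_3=Q^2 .
\end{equation}
These data are symmetric in the indices $1,2,3$. Finally, put
\[
h_i=\alpha\,(\alpha^2+2\alpha+\gamma)\,(\alpha+1-\xi_i)\,\big((1+\xi_i)\alpha+\gamma\big)\in\Bbbk[\alpha].
\]

We verify two facts in Section~\ref{comp}. The first (Section~\ref{compC}) is that $C$ is smooth and that $J(C)$ is isogenous over $\Bbbk$ to the product of the three elliptic curves
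\begin{equation}\label{Ei}
E_i:\quad v^2=\pi G\,u(u+1)(u+\xi_i^2).
\end{equation}
The second (Section~\ref{compP}) is the identity
\begin{equation}\label{det}
\det\big(\gamma\ell_j\ell_k+2\alpha Q+\alpha^2\ell_0\ell_i\big)=4\,\xi_j\xi_kg_jg_k\,h_i .
\end{equation}

Let $\nu$ be the number of points of $\PP^1$ at which $\pi G$ has odd order. We assume $\nu>0$ and set
\[
n_i=\deg\xi_i+\nu/2 .
\]

\begin{proposition}\label{criterion}
Let $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\Bbbk^*$ be such that $\varepsilon_1\varepsilon_2\varepsilon_3\gamma$ is a square. Suppose that:
\begin{enumerate}
\item[(a)] $n_i\ge2$ for every $i$, and $n_i\ge3$ for some $i$;
\item[(b)] the three double planes $y^2=\varepsilon_ih_i$ have $p_g=0$.
\end{enumerate}
Then there is a surface $S$ in case $(B)$ with $p_g=n_1+n_2+n_3-3$, whose canonical map is Galois with group $(\Z/2)^2$.
\end{proposition}

\begin{proof}
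Let $Z$ be the surface of $C$. By Lemmas~\ref{isogeny} and~\ref{legendre}, there is a $\Bbbk$-basis $\varphi_1,\varphi_2,\varphi_3$ of $H^0(\omega_C)$ such that the forms
\[
t^a\varphi_i,\qquad 1\le i\le 3,\quad 0\le a\le n_i-2,
\]
are a basis of $V(C)$. Hence $p_g(Z)=n_1+n_2+n_3-3$. By (a), the ratios of these forms include $t$, $\varphi_2/\varphi_1$ and $\varphi_3/\varphi_1$. These functions generate $\Bbbk(C)=\C(Z)$, because $C$ is not hyperelliptic. So the canonical map of $Z$ is birational, and $Z$ is of general type.

Now put
\[
\delta_i=\varepsilon_i\,\xi_j\xi_kg_jg_k\in\Bbbk^*,\qquad r_i=\delta_i\,\ell_0/\ell_i\in\Bbbk(C).
\]
The lines $\ell_0$ and $\ell_i$ are distinct, so $r_i$ is a nonconstant function of degree at most $4$ on $C$. It is not a square over $\overline\Bbbk$, since $C$ has no nonconstant function of degree at most $2$. On the other hand, \eqref{quartic} shows that
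\[
r_1r_2r_3=\varepsilon_1\varepsilon_2\varepsilon_3\gamma\,\big(\pi g_1g_2g_3\,\ell_0^2/Q\big)^2
\]
is a square. Hence $\C(Z)(\sqrt{r_1},\sqrt{r_2})$ is a $(\Z/2)^2$-extension of $\C(Z)$, with intermediate fields $\C(Z)(\sqrt{r_i})$. Let $S$ be its minimal model.

Let $D_i\to C$ be the double covering given by $\sqrt{r_i}$. It is the covering of Proposition~\ref{bruin} for
\[
(Q_1,Q_2,Q_3)=(\delta_i\gamma\ell_j\ell_k,\ \delta_iQ,\ \delta_i\ell_0\ell_i).
\]
By \eqref{det}, its Prym variety is the Jacobian of $y^2=-4\delta_i^3\,\xi_j\xi_kg_jg_k\,h_i$. After removing squares, this curve is
\[
H_i:\quad y^2=\varepsilon_ih_i .
\]
Thus $J(D_i)$ is isogenous over $\Bbbk$ to $J(C)\times J(H_i)$. By (b) we have $V(H_i)=0$, so Lemma~\ref{isogeny} gives $\dim V(D_i)=\dim V(C)$.

It follows that none of the three nontrivial characters of $(\Z/2)^2$ occurs in $H^0(K_S)$. So $p_g(S)=p_g(Z)$, and the canonical map of $S$ is the composition of $S\dashrightarrow Z$ with the birational canonical map of $Z$.
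\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
We use the following data.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c}
p_g&(\xi_1,\xi_2,\xi_3)&\gamma&\pi G\ \text{modulo squares}&\nu&(n_1,n_2,n_3)\\ \hline
9&\big(t,\ \frac1{1-t},\ \frac{1-t}{t}\big)&2&(t^2+1)(t^2-2t+2)(2t^2-2t+1)&6&(4,4,4)\\
8&\big(2+2t,\ 2-2t,\ -\frac14\big)&t^2&(t^2-1)(25t^2-9)(16t^2-15)&6&(4,4,3)\\
7&\big(\frac{t+1}2,\ \frac{t-1}t,\ \frac{2t}{t^2-1}\big)&2&(t^2+2t+5)(2t^2-2t+1)&4&(3,3,4)\\
6&\big(t,\ \frac4{1-t},\ \frac{t-1}t\big)&-3&(t^2-4)(t-3)(3t-1)&4&(3,3,3)\\
5&\big(t,\ \frac1{2t},\ 2\big)&2&(t^2+1)(4t^2+1)&4&(3,3,2)\\
4&\big(t,\ 2,\ \frac12\big)&1+t&t(t+4)(4t+1)&4&(3,2,2)
\end{array}
\]
In the last row, $t=\infty$ is the fourth point of odd order. In the first five rows $\gamma$ is a square in $\Bbbk$, and we take $\varepsilon_1=\varepsilon_2=\varepsilon_3=1$. In the last row we take $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1+t,1,1)$. In every row $\pi Gf_1f_2f_3\neq0$ and condition (a) holds. The fourth column and condition (b) are checked in Section~\ref{compE}. The theorem follows from Proposition~\ref{criterion}.
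\end{proof}

\section{The bound on the geometric genus}

When the canonical map is invariant under an involution, the coefficient $9$ in the inequality $d\deg\Sigma\le9\chi$ can be replaced by $8$. No assumption on the base locus is needed.

\begin{proposition}\label{involution}
Let $S$ be a minimal surface of general type whose canonical map has degree $d$ onto a surface $\Sigma$. If a nontrivial involution $\iota$ of $S$ acts trivially on $H^0(K_S)$, then
\[
d\deg\Sigma\le8\chi(S).
\]
\end{proposition}

\begin{proof}
Let $R$ be the union of the curves fixed pointwise by $\iota$; it is smooth and may be empty. Take an $\iota$-invariant K\"ahler metric, and let $H^2(S,\mathbb R)=H^+\oplus H^-$ be the corresponding decomposition into a positive and a negative definite subspace. The signature formula for involutions \cite[Proposition 6.15]{AS} states that
\[
\operatorname{tr}(\iota\,|\,H^+)-\operatorname{tr}(\iota\,|\,H^-)=R^2 .
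\]
The space $H^+$ is spanned by the K\"ahler class and the real parts of holomorphic $2$-forms, so $\iota$ is trivial on it. Therefore
\begin{equation}\label{sign}
R^2\ \ge\ \dim H^+-\dim H^-=K_S^2-8\chi(S).
\end{equation}

Write $|K_S|=|M|+F$, where $F$ is the fixed part. Near a point of $R$ the involution is $(x,y)\mapsto(x,-y)$ in suitable coordinates. So every invariant $2$-form vanishes along $R$, and $F\ge R$. Since $K_S$ and $M$ are nef, we get
\[
K_S^2-M^2=K_SF+MF\ge K_SR
\qquad\text{and}\qquad 0\le K_SR\le K_S^2 .
\]
By the Hodge index theorem, $R^2K_S^2\le(K_SR)^2\le (K_SR)K_S^2$, hence $R^2\le K_SR$. Together with \eqref{sign}, this gives
\[
d\deg\Sigma\le M^2\le K_S^2-K_SR\le K_S^2-R^2\le8\chi(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
The monodromy group $\Gamma$ is a proper transitive subgroup of $\mathfrak S_4$. So it is $\Z/4$, $(\Z/2)^2$, the dihedral group of order $8$, or the alternating group $\mathfrak A_4$.

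In the first three cases $\C(S)$ has a subfield of index $2$ containing $\C(\Sigma)$. This defines an involution of $S$, which is biregular because $S$ is minimal. It acts trivially on $H^0(K_S)$, because in case $(B)$ all holomorphic $2$-forms are pulled back from $\Sigma$. Theorem~\ref{Beauville} and Proposition~\ref{involution} give
\begin{equation}\label{chain}
4(3p_g-7)\le4\deg\Sigma\le8(p_g+1-q),
\end{equation}
that is, $p_g+2q\le9$.

Suppose now that $\Gamma=\mathfrak A_4$, and let $\widetilde S$ be the minimal model of the Galois closure. Then $S$ is birational to the quotient of $\widetilde S$ by a subgroup of order $3$. As $p_g(S)=p_g(\Sigma)$, every vector of $H^0(K_{\widetilde S})$ fixed by this subgroup is fixed by $\mathfrak A_4$. The $3$-dimensional irreducible representation of $\mathfrak A_4$ has a nonzero vector fixed by this subgroup, so it does not occur in $H^0(K_{\widetilde S})$. Hence the normal subgroup $N\cong(\Z/2)^2$ of $\mathfrak A_4$ acts trivially on $H^0(K_{\widetilde S})$.

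The function field of the canonical image of $\widetilde S$ therefore lies between $\C(\Sigma)$ and $\C(\widetilde S)^N$. In particular $\widetilde S$ is in case $(B)$. Since $[\C(\widetilde S)^N:\C(\Sigma)]=3$, the canonical map of $\widetilde S$ either has degree $12$ or is Galois with group $N$. Theorem~\ref{Beauville} excludes degree $12$. So the case already treated applies to $\widetilde S$, and
\[
p_g(S)+2q(S)\le p_g(\widetilde S)+2q(\widetilde S)\le9.\qedhere
\]
\end{proof}

\begin{remark}
For the example with $p_g=9$, both inequalities in \eqref{chain} must be equalities. So this surface is regular, and its canonical image has degree $20=3p_g-7$ in $\PP^8$.
\end{remark}

\section{Computations}\label{comp}

We shall use the identities
\begin{equation}\label{basic}
g_jg_k=\xi_j\xi_k(1+\xi_i^2)+\xi_i(\xi_j^2+\xi_k^2),\qquad \gamma g_i-g_jg_k=\xi_if_jf_k ,
\end{equation}
which follow by expanding the definitions.

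\subsection{The quartic $C$}\label{compC}
Put
\[
y_0=x_1+x_2+x_3,\qquad y_i=\xi_ix_i,\qquad P=\sum_i f_ix_i^2,\qquad s=x_1x_2+x_1x_3+x_2x_3 .
\]
Then $Q=P+2\gamma s$, $\ell_0=y_0+y_1+y_2+y_3$ and $\ell_i=y_0+y_i-y_j-y_k$. Hence
\[
\ell_0\ell_1\ell_2\ell_3=\Big(y_0^2-\sum_i y_i^2\Big)^2-4\sum_i y_j^2y_k^2+8y_0y_1y_2y_3 .
\]
Here $y_0^2-\sum_i y_i^2=P+2s$ and $2y_0y_1y_2y_3=\pi\big(s^2-\sum_i x_j^2x_k^2\big)$. It follows that
\[
\ell_0\ell_1\ell_2\ell_3=P^2+4Ps+4\gamma s^2-4\sum_i\xi_j\xi_kg_i\,x_j^2x_k^2,
\]
and so
\[
\gamma\ell_0\ell_1\ell_2\ell_3-Q^2=\pi P^2-4\gamma\sum_i\xi_j\xi_kg_i\,x_j^2x_k^2 .
\]
This is a quadratic form in $x_1^2,x_2^2,x_3^2$; that is, $C$ is a Ciani quartic. By \eqref{basic}, the matrix $c$ of this form has entries
\[
c_{ii}=\pi f_i^2,\qquad c_{jk}=-\xi_j\xi_k(\gamma g_i+g_jg_k).
\]
Using \eqref{basic} again,
\begin{equation}\label{minor1}
c_{jk}^2-c_{jj}c_{kk}=\xi_j^2\xi_k^2\big((\gamma g_i+g_jg_k)^2-(\gamma g_i-g_jg_k)^2\big)=4G\xi_j^2\xi_k^2 .
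\end{equation}
Moreover,
\[
c_{13}c_{23}-c_{12}c_{33}=\pi g_1g_2\big[\xi_3(\gamma^2+g_3^2)+\xi_1\xi_2f_3^2\big]+\pi\gamma g_3\big[\xi_3(g_1^2+g_2^2)+\xi_1\xi_2f_3^2\big].
\]
The two brackets expand to $(1+\xi_3^2)\gamma g_3$ and $(1+\xi_3^2)g_1g_2$ respectively, so
\begin{equation}\label{minor2}
c_{13}c_{23}-c_{12}c_{33}=2\pi G(1+\xi_3^2).
\end{equation}
Jacobi's identity for the minors of the adjugate matrix now gives
\[
c_{33}\det c=16\pi^2G^2\xi_3^2-4\pi^2G^2(1+\xi_3^2)^2=-4\pi^2G^2f_3^2 .
\]
Thus all principal minors of $c$ are nonzero. The conic defined by $c$ is therefore smooth, transversal to the coordinate lines, and disjoint from the coordinate points. Its preimage $C$ under the squaring map is smooth.

Let $\sigma_i$ be the involution $x_i\mapsto-x_i$ of $C$. Complete the square with respect to $x_3^2$ and use \eqref{minor1} and \eqref{minor2}. With $x=x_1/x_2$, we find that $C/\sigma_3$ is the curve
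\[
y^2=G\big(\xi_1^2\xi_3^2x^4+\pi(1+\xi_3^2)x^2+\xi_2^2\xi_3^2\big).
\]
For $u=\xi_1\xi_3x^2/\xi_2$, the right-hand side equals $G\xi_2^2(u+1)(u+\xi_3^2)$. So $u$ and $v=\xi_1\xi_3\,xy/\xi_2$ define a nonconstant map from $C/\sigma_3$ to the curve $E_3$ of \eqref{Ei}. By symmetry there are nonconstant maps $C/\sigma_i\to E_i$ for all $i$.

The pullback to $C$ of a nonzero regular $1$-form on $E_i$ is invariant under $\sigma_i$. The quotient of $C$ by $\{1,\sigma_1,\sigma_2,\sigma_3\}$ is a conic, so $H^0(\omega_C)$ has no nonzero vector invariant under the whole group. Hence the three pullbacks are linearly independent, and $J(C)\to E_1\times E_2\times E_3$ is an isogeny.

\subsection{The Prym varieties}\label{compP}
By symmetry it is enough to prove \eqref{det} for $i=1$. Put $\xi=\xi_1$, $\rho=\xi_2\xi_3$ and $\beta=\gamma/\alpha$. The left-hand side of \eqref{det} is $\alpha^3\det m$, where $m=\alpha\ell_0\ell_1+2Q+\beta\ell_2\ell_3$. We have
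\begin{align*}
\ell_0\ell_1&=\big((1+\xi)x_1+x_2+x_3\big)^2-(\xi_2x_2+\xi_3x_3)^2,\\
\ell_2\ell_3&=\big((1-\xi)x_1+x_2+x_3\big)^2-(\xi_2x_2-\xi_3x_3)^2 .
\end{align*}
Set
\[
T=\alpha+\beta+2,\qquad U=\alpha-\beta-2\xi,\qquad L=T+\xi(U+g_1).
\]
The relation $\alpha\beta=\gamma$ yields
\[
T^2-U^2=4L,\qquad \alpha T=\alpha^2+2\alpha+\gamma,\qquad \alpha L=(\alpha+1-\xi)\big((1+\xi)\alpha+\gamma\big),
\]
so that $h_1=\alpha^3TL$. The entries of $m$ are
\begin{gather*}
m_{11}=(1+\xi^2)T+2\xi U,\qquad m_{12}=m_{13}=T+\xi(U+2g_1),\\
m_{22}=(1-\xi_2^2)T,\qquad m_{33}=(1-\xi_3^2)T,\qquad m_{23}=T-\rho U .
\end{gather*}
Let $W=m_{22}+m_{33}-2m_{23}=2\rho U-(\xi_2^2+\xi_3^2)T$. Then
\begin{align*}
m_{12}^2-m_{11}T&=4\xi g_1L-\xi^2(T^2-U^2)=4\xi\rho L,\\
m_{22}m_{33}-m_{23}^2-TW&=\rho^2(T^2-U^2)=4\rho^2L .
\end{align*}
Consequently
\[
\det m=m_{11}(m_{22}m_{33}-m_{23}^2)-m_{12}^2W=4\rho L\,(\rho m_{11}-\xi W).
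\]
By \eqref{basic}, $\rho m_{11}-\xi W=g_2g_3T$. Hence $\alpha^3\det m=4\rho g_2g_3h_1$, which is \eqref{det}.

\subsection{The six examples}\label{compE}
We check the fourth column of the table and condition (b) of Proposition~\ref{criterion}.

\subsubsection*{The cases $p_g=9,6,5$}
Here $\pi$ is constant. Since $\xi_ig_i=\xi_i^2+\pi$, we have
\[
\pi G=\gamma\,(\xi_1^2+\pi)(\xi_2^2+\pi)(\xi_3^2+\pi),
\]
which gives the listed values. (For $p_g=6$ the factor $t+1$ occurs twice.) Each $\xi_i$ has degree at most $1$. Multiplying $h_i$ by the square of the denominator of $\xi_i$, we get a polynomial of degree at most $2$ in $t$. So (b) holds by Lemma~\ref{newton}.

\subsubsection*{The case $p_g=8$}
We have $\pi=t^2-1$ and
\[
g_1=\tfrac12(3+5t),\qquad g_2=\tfrac12(3-5t),\qquad g_3=\tfrac14(15-16t^2),
\]
which gives $\pi G$. The polynomial
\[
h_i=\alpha\,(\alpha^2+2\alpha+t^2)\,(\alpha+1-\xi_i)\,\big((1+\xi_i)\alpha+t^2\big)
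\]
is a product of four distinct irreducible factors. All its monomials $\alpha^at^b$ satisfy $a+b\le6$ and $2a+b\ge6$. A point $(a,b)\in(2\Z)^2$ interior to the Newton polygon would satisfy $a,b\ge2$, $a+b<6$ and $2a+b>6$, which is impossible. So Lemma~\ref{newton} gives (b).

\subsubsection*{The case $p_g=7$}
Here $\pi=1$ and $\xi_3^2+1=(t^2+1)^2/(t^2-1)^2$. The value of $\pi G$, and condition (b) for $i=1,2$, follow as for $p_g=9$. For $i=3$ we change coordinates to $(z,\tau)$, where
\[
\alpha+1=\ii\,\frac{1+z}{1-z},\qquad \tau=\ii\,\frac{t+\ii}{t-\ii},\qquad\text{so that}\qquad \xi_3=\ii\,\frac{1+\tau^2}{1-\tau^2}.
\]
The four factors of $h_3$ become
\[
\frac{(1+\ii)(z+\ii)}{1-z},\qquad \frac{-4z}{(1-z)^2},\qquad \frac{2\ii\,(z-\tau^2)}{(1-z)(1-\tau^2)},\qquad \frac{2(\ii-1)(z+\ii\tau^2)}{(1-z)(1-\tau^2)} .
\]
So the double plane is birational to
\[
y^2=z(1-z)(z+\ii)(z-\tau^2)(z+\ii\tau^2).
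\]
The Newton polygon is the parallelogram with vertices $(3,0)$, $(5,0)$, $(3,4)$, $(1,4)$. Its only interior lattice point with even second coordinate is $(3,2)$, so Lemma~\ref{newton} applies.

\subsubsection*{The case $p_g=4$}
We have $\pi=t$, $g_1=\gamma=1+t$, $g_2=\frac12(t+4)$ and $g_3=\frac12(4t+1)$, which gives $\pi G$. The polynomials $h_2$ and $h_3$ have degree $2$ in $t$. Also
\[
\varepsilon_1h_1=(1+t)^2\,\alpha(\alpha+1)(\alpha^2+2\alpha+1+t)(\alpha+1-t)
\]
has degree $2$ in $t$ once the square is removed. So (b) holds by Lemma~\ref{newton}.

\end{document}
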